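# Longest Lifetime of Two Excitations in an Emitter Chain Coupled to a 1D Waveguide

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how slowly two excitations can decay in a chain of $N$ equally spaced two-level emitters coupled to a waveguide. At a discrete set of spacings, which exceed one twelfth of a wavelength by explicit amounts of order $N^{-2}$, a bound excitation dimer decays at a rate of order $N^{-7}$. It then outlives every one-excitation state by a factor of order $N^4$. No two-excitation eigenstate, bound or unbound, attains a higher exponent. At exactly one twelfth of a wavelength the slowest rate is of order $N^{-5}$, and at any other fixed spacing below a quarter wavelength it is at least of order $N^{-3}$. The proofs treat the full spin Hamiltonian, including the dissociation of dimers at the chain ends.

---

Emitters that share a radiation field can protect each other against decay [1]. In a regular chain of $N$ emitters coupled to a one-dimensional (1D) waveguide, the smallest one-excitation decay rates are of order $N^{-3}$. The same order holds for the fermionic multi-excitation states built from these modes [2,3].

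Zhang, Yu and Mølmer found a different family of states, in which two excitations bind into a dimer [4]. Their numerical results show that the so-called type-II dimer can outlive all one-excitation states. Near a spacing of one twelfth of a wavelength, its decay rate falls faster than $N^{-3}$ and oscillates with $N$. Poddubny traced this behavior to a dimer band whose curvature changes sign at that spacing [5], and the band of the infinite chain has since been analyzed for any chirality [6,7]. For finite chains, Tan *et al.* recently derived an $N^{-3}$ law at quadratic extrema of the band, by simplifying the boundary terms and treating the remainder perturbatively [8].

One-particle systems suggest what may happen when the curvature vanishes. A quartic band edge gives $N^{-5}$ [9]. In classical dipole chains, Kornovan *et al.* obtained a numerical exponent close to 7 by tuning two standing waves to interfere, and they noted a resemblance to the dimers [10]. These results do not settle the two-excitation problem. The dimer is degenerate with unbound pairs of other momenta, to which the chain ends couple it. Moreover, it decays through $2N$ channels, which must all be suppressed at once.

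In this Letter, we carry the interference mechanism of Ref. [10] over to dimers and prove that it yields $N^{-7}$. We identify the spacings at which this happens, and we prove matching lower bounds for the entire two-excitation sector. The main text gives the results and the mechanism. The proofs are in Secs. A–F of the Supplemental Material.

*Spin model.* We measure lengths in units of the spacing $d$ and energies in units of the single-emitter decay rate $\Gamma_{\rm 1D}$. Let $\varphi=k_{\rm 1D}d\in(0,\pi/2)$, where $k_{\rm 1D}$ is the resonant wave number, and write $s=\sin\varphi$, $c=\cos\varphi$. The Born–Markov Hamiltonian studied in Ref. [4] is

$$H=-\frac i2\sum_{m,n=1}^N e^{i\varphi|m-n|}\sigma_m^\dagger\sigma_n .\tag{1}$$

Emission to the right and to the left is described by $L_\pm=2^{-1/2}\sum_m e^{\mp i\varphi m}\sigma_m$. With $L=(L_+,L_-)^T$, we have $i(H-H^\dagger)=L^\dagger L$.

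We restrict $H$ to two excitations. An eigenvalue $E-i\gamma/2$ has decay rate $\gamma$, and $\gamma_N$ denotes the smallest of these rates. A pair has total wave number $K$ and separation $\Delta$. The type-II dimer of the infinite chain has $K=\pi$ and energy $\omega_{\rm II}=2\cot2\varphi$ [4]. The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote bounds up to positive constants independent of $N$, for large $N$.

*Slowest decay of two excitations.* Our result is the following.

**Theorem.**

**(a)** $\gamma_N\gtrsim N^{-7}$, uniformly for $\varphi$ in any compact subset of $(0,\pi/2)$.

**(b)** Fix a real number $\mu$ and let

$$\varphi=\frac\pi6+\frac{7\pi^2}{216\sqrt3}\,\frac{\mu}{N^2}+O(N^{-3}).\tag{2}$$

If $\mu=j^2+l^2$ for integers $0<j<l$ of equal parity, that is, $\mu=10,20,26,34,\dots$, then $\gamma_N\asymp N^{-7}$. For every other $\mu$, including $\mu=0$, $\gamma_N\asymp N^{-5}$. In both cases the slowest state is a type-II dimer: its energy tends to $\omega_{\rm II}$, its wave number concentrates at $\pi$, and its separation distribution tends to $p(\Delta)\propto2^{-\Delta}$ on even $\Delta>0$.

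**(c)** For fixed $\varphi\ne\pi/6$, $\gamma_N\gtrsim N^{-3}$. If also $c\neq(\sqrt5-1)/2$, there is an eigenvalue $\omega_{\rm II}+O(N^{-2})$ with $\gamma\asymp N^{-3}$.

The first optimal spacing is thus $k_{\rm 1D}d\approx\pi/6+1.85/N^2$. Part (c) shows that at a fixed spacing other than $\pi/6$, however close to it, a decrease faster than $N^{-3}$ is transient.

*Dimer band.* Section B reduces the bound-state condition to the cubic

$$F(t,E)\equiv-Et^3+(3cE-2s-2sE^2)t^2+(6sc-4s^2E)t-2s=0,\tag{3}$$

where $t$ is related to the wave number by

$$\cos^2\frac K2=c^2-\frac{s(2c-t)^2}{s+2E(t-c)} .\tag{4}$$

For $K=\pi+k$, the band is $\omega(k)=\omega_{\rm II}+\alpha_2k^2+\alpha_4k^4+O(k^6)$, with

$$\alpha_2=-\frac{s\cos3\varphi}{16c^6},\qquad \alpha_4\big|_{\varphi=\pi/6}=-\frac{7}{972\sqrt3}.\tag{5}$$

The coefficient $\alpha_2$ agrees with Ref. [5]. The cubic has no triple root, which implies that $K=\pi$, $\varphi=\pi/6$ is the only stationary point of the band of order higher than two. Following Ref. [5], we call it the magic point.

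*Cancellation of the tails.* Superpose dimers of the infinite chain with a common real energy $E$, and restrict the result to the finite chain. The restricted state obeys

$$(H-E)\psi=L^\dagger\beta .\tag{6}$$

The right-hand side corresponds to the "tails" of Ref. [4]. It describes photons incident on a chain that already holds one excitation, with amplitudes $\beta=(\beta_+,\beta_-)$. If the superposition has a center-of-mass envelope $f(x)$ of order one that varies on the scale $N$, then (Sec. E)

$$\|\psi\|^2\gtrsim N,\qquad \|\beta\|\lesssim\sum_{r=0}^{2}\left(|f^{(r)}(0)|+|f^{(r)}(N)|\right)+N^{-3}.\tag{7}$$

Six numbers therefore control all $2N$ channels.

A quadratic band allows $f$ to vanish at both ends, so that $\|\beta\|\lesssim N^{-1}$. A quartic band also allows $f'$ to vanish, giving $N^{-2}$. To remove $f''$ as well, we take

$$f(x)=l\sin(jkx)-j\sin(lkx),\qquad k\simeq\pi/N,\tag{8}$$

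which is $4\sin^3kx$ for $(j,l)=(1,3)$. This requires $\omega(jk)=\omega(lk)$, or $\alpha_2\simeq-(j^2+l^2)\alpha_4k^2$, which is condition (2).

*Dwell time and eigenvalues.* The state in Eq. (6) is not an eigenstate. We connect it to the spectrum through $R=(H-E)^{-1}$ and

$$T(E)=\|RL^\dagger\|^2=2\|\operatorname{Im}R\|,\tag{9}$$

where $\operatorname{Im}R=(R-R^\dagger)/2i=RL^\dagger LR^\dagger/2\ge0$. The quantity $T$ is the longest dwell time at energy $E$, in the sense of Ref. [11]. An eigenvector with eigenvalue $E-i\gamma/2$ satisfies $R\psi=(2i/\gamma)\psi$, and hence

$$\gamma\ge4/T(E).\tag{10}$$

Sections C and D bound $T$ from above at all real energies, which gives the lower bounds of the theorem. In the other direction, the three envelopes above give $T\gtrsim N^3$, $N^5$ and $N^7$. Section F shows that $R$ is this large on only a bounded number of dimensions. Together with $\operatorname{Im}R\geq0$, this forces an eigenvalue of $H$ within $O(1/T)$ of $E$.

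*Conclusion and discussion.* The longest lifetime of two excitations in a uniform chain is of order $N^7$, and it belongs to a bound pair. Near the magic spacing, the slowest rate has an $N^{-5}$ background with $N^{-7}$ minima at the values of $\mu$ listed in the theorem. This is a quantitative form, in the limit (2), of the nonmonotonic behavior reported in Refs. [4,5].

We have determined exponents and the positions of the minima, but not the prefactors. The upper bound in (c) is left open at one spacing, where $\omega_{\rm II}$ coincides with the band-edge energy of the fermionic states. All statements concern the ideal model (1). Observing the $N^{-7}$ law would require disorder, retardation and loss outside the waveguide to be negligible on the corresponding scale.

---

## Supplemental Material

### A. Relative motion on a finite chain

We represent a two-excitation state by a symmetric function $\psi(m,n)$ on $\mathbb Z^2$ that vanishes on the diagonal and outside $[1,N]^2$. For real $E$, consider

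$$(H-E)\psi=g+L^\dagger\beta,\qquad a\equiv\|L\psi\|+\|\beta\|.\tag{S1}$$

The imaginary part of the scalar product with $\psi$ gives

$$\|L\psi\|^2\le2\|g\|\|\psi\|+2\|\beta\|\|L\psi\|.\tag{S2}$$

Let $H_1$ and $H_2$ denote convolution with $-\frac i2e^{i\varphi|m|}$ in the first and second variable. Let $D_1$ and $D_2$ act in these variables as $(Df)(m)=\frac12[f(m+1)+f(m-1)]-cf(m)$. Then $D_iH_i=s/2$, which is the tridiagonal inverse of Ref. [5]. On all of $\mathbb Z^2$, Eq. (S1) reads

$$(H_1+H_2-E)\psi=g+\chi+\tau+\tau^T.$$

Here $\chi$ is supported on the diagonal of $[1,N]^2$, and

$$\sqrt2\,\tau(m,n)=\begin{cases}-ie^{-i\varphi m}(L_-\psi)(n),&m<1,\\ e^{i\varphi m}\beta_+(n)+e^{-i\varphi m}\beta_-(n),&1\le m\le N,\\-ie^{i\varphi m}(L_+\psi)(n),&m>N.\end{cases}$$

Since $D$ annihilates $e^{\pm i\varphi m}$, the function $B=D_1\tau$ is supported on the rows $m=0,1,N,N+1$, and $\|B\|\lesssim a$.

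Define $\psi_K(\Delta)=\sum_{m-n=\Delta}e^{-iK(m+n)/2}\psi(m,n)$, and likewise for the other functions. The Parseval identity and the Cauchy–Schwarz inequality give

$$\int_{-\pi}^{\pi}\frac{dK}{2\pi}\|\psi_K\|^2=2\|\psi\|^2,\qquad\|\psi_K\|^2\le2N\|\psi\|^2.\tag{S3}$$

A set of wave numbers of measure $\eta/N$ thus carries at most the fraction $\eta/2\pi$ of the weight.

Let $q$ be conjugate to $\Delta$, and put $y=\cos q$ and $C=\cos(K/2)$. The operators $D_{1,2}$ become $\cos(K/2\pm q)-c$. Applying $D_1D_2$ gives

$$P\psi_K=\chi_KU\delta_{\Delta,0}+S_K,\qquad S_K=Ug_K+(D_2B+D_1B^T)_K,\tag{S4}$$

where $\chi_K$ is a scalar trigonometric polynomial in $K$, and

$$P=V-EU,\qquad V=s(Cy-c),\qquad U=(y-y_+)(y-y_-),\qquad y_\pm=\cos(\varphi\pm K/2).$$

Each row of $B$ contributes one term for each $\Delta$. Therefore, for every real $K$,

$$\|S_K\|\lesssim\varrho_K\equiv a+\|g_K\|,\qquad\sum_\Delta|S_K(\Delta)|\lesssim N^{1/2}\varrho_K .\tag{S5}$$

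As a polynomial in $y$, $P$ satisfies

$$\begin{aligned}P(\pm1)&=(\pm C-c)[s-E(\pm C-c)],\\ \operatorname{disc}P&=s^2C^2+4sE(sE-c)(1-C^2),\\ P(y_\pm)&=V(y_\pm)=-s\sin(K/2)\sin(K/2\pm\varphi).\end{aligned}\tag{S6}$$

By symmetry it suffices to study neighborhoods of $K\in[0,\pi]$. In that range, $U$ and $V$ have a *common root* only at $K=0$, where it is $y=c$, and at $K=2\varphi$, where it is $y=1$.

We call a root $y_j$ of $P$ *open* if it lies in $(-1,1)$. Write $y_j=(z_j+z_j^{-1})/2$ with $|z_j|\le1$, and set $w_j=y_j-z_j$, so that $w_j^2=y_j^2-1$. Let $\kappa(\Delta)$ be the Fourier coefficients of $1/P$, and put

$$h=U\kappa,\qquad G=h(0).$$

A simple root contributes $\kappa_jz_j^{|\Delta|}$ to $\kappa$ and $h_jz_j^{|\Delta|}$ to $h$, with

$$\kappa_j=-\frac1{P'(y_j)w_j},\qquad h_j=U(y_j)\kappa_j.\tag{S7}$$

For an open root we take this as the definition. Then $h_j$ is imaginary, and we choose $z_j$ so that $\operatorname{Im}h_j\ge0$. In all cases $P\kappa=\delta_{\Delta,0}$. Since $\psi_K$ has finite support and vanishes at $\Delta=0$,

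$$\psi_K=\chi_Kh+\kappa*S_K,\qquad\chi_KG=-(\kappa*S_K)(0).\tag{S8}$$

Evaluating the Fourier transform of Eq. (S4) at an open root $y_j=\cos q_j$ gives in addition

$$\chi_KU(y_j)=-\hat S_K(q_j).\tag{S9}$$

### B. Dispersion of the dimers

We say that $(K,E)$ lies in the *gap* if $P$ has no root in $[-1,1]$. There $\kappa$ and $h$ decay exponentially and depend analytically on the parameters. A dimer exists when $G=0$, and its relative wave function is $h$. The last line of Eq. (S6) shows that in the gap $P<0$ on $[-1,1]$ and $|C|<c$.

Put $v_\pm=c\mp C$, $p_\pm=\sqrt{v_\pm(s+Ev_\pm)}$ and $2Y=\sqrt{(p_++p_-)^2-4E}$. Substituting $\tan(q/2)$ as the integration variable gives the elementary integrals

$$\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,\frac{1\pm y}{-P}=\frac1{Yp_\pm}.$$

Since $-V=\frac s2[v_+(1+y)+v_-(1-y)]$ and $EU/P=V/P-1$,

$$EG=\frac{s\Sigma}{2Y}-1,\qquad\Sigma=\frac{v_+}{p_+}+\frac{v_-}{p_-}.$$

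Let $v=v_+v_-=c^2-C^2$ and $x=p_+p_--Ev$. The identity $(p_+p_-)^2=v(s^2+2scE+E^2v)$ shows that $x>0$ and

$$v=\frac{x^2}{s^2+2scE-2Ex},\qquad\frac{\partial x}{\partial v}=\frac{x^2}{2vp_+p_-}\neq0 .$$

Define $t$ by $x=s(2c-t)$. This gives Eq. (4), and $t$ is a local analytic coordinate for $C^2$. In terms of $t$,

$$4Y^2=2s(3c-t-2sE),\qquad\Sigma^2=\frac{2[s(3c-t)+2c^2E]}{(s+Et)^2},$$

where $s+Et=xp_+p_-/(sv)>0$. Hence

$$G=-\frac{s\,F(t,E)}{Y(s\Sigma+2Y)(s+Et)^2},\tag{S10}$$

which extends to $E=0$ by continuity.

A triple root $t_0$ of $F$ would require $E\ne0$ and

$$Et_0^3=-2s,\qquad3t_0^2=3ct_0^3+4s^2,\qquad3t_0=3c+t_0^3+4s^2/t_0^3.$$

These imply $t_0^4-3t_0^2+3=0$, which has no real solution. At fixed $E$, a zero of $G$ at $K\ne\pi$ therefore has order at most two in $K$.

At $K=\pi$ we have $t=c$ and $F=-2(s+cE)(scE-\cos2\varphi)$. The only zero in the gap is $E=\omega_{\rm II}$. It does lie in the gap, since the roots of $P$ then obey $y^2=-s^4/\cos2\varphi\notin[0,1]$, or are absent if $\varphi=\pi/4$. At this zero,

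$$\partial_EF=-2c^3,\qquad\partial_tF=-\frac{\cos3\varphi}{s},\qquad\partial_t^2F=-4s(1+\omega_{\rm II}^2),\qquad t-c=\frac{s^2k^2}{8c^3}+O(k^4).$$

The implicit function theorem gives the even analytic band $\omega(k)$ and Eq. (5). The zero of $G$ at $K=\pi$ has order two, except at the magic point, where it has order four.

By the Weierstrass preparation theorem, near $(\pi,\omega_{\rm II})$ the function $G$ is a nonvanishing analytic factor times a real, even, monic polynomial $\Pi(k)$. For $\varphi\neq\pi/6$, $\Pi$ is quadratic. Near the magic point, with $\epsilon=\varphi-\pi/6$,

$$\Pi=k^4+b_1k^2+b_0,\qquad b_1=-\frac{216\sqrt3}{7}\,\epsilon+O(\epsilon^2+|b_0|).\tag{S11}$$

Indeed, $b_0$ has a simple zero at $E=\omega_{\rm II}$, and at that energy $b_1=(\alpha_2/\alpha_4)[1+O(\epsilon)]$ with $\alpha_2=2\epsilon/9+O(\epsilon^2)$.

### C. Estimate at fixed total wave number

We fix a base point $(K_0,E_0,\varphi_0)$. We allow $E_0=\infty$, where the local coordinate is $1/E$ and the roots are those of $P/E$.

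**Lemma.** Each base point has a neighborhood in which

$$\|\psi_K\|\lesssim\left(N/\delta+\delta^{-\nu}\right)\varrho_K .\tag{S12}$$

Here $\nu=4$ at the magic point and $\nu=2$ otherwise. The number $\delta$ is the distance from $K$ to a set of at most five points. This set contains $K_0$, depends only on $(E,\varphi)$, and shrinks to $K_0$ at the base point.

If the base point is outside the gap, $E_0=\omega_{\rm II}$ and $\cos\varphi_0\ne(\sqrt5-1)/2$, then

$$\|\psi_K\|\lesssim\left[N+(\zeta N+N^{1/2})/\delta\right]\varrho_K,\tag{S13}$$

where $\zeta$ is independent of $N$ and tends to zero at the base point.

*Proof.* We use the following consequence of Weierstrass preparation. If an analytic function has a zero of order $r$ in $K$ at the base point, its modulus nearby is $\gtrsim\delta^r$, once the real parts of its $r$ zeros are included in the set.

We first bound $\|\kappa\|_\infty$. Roots that stay away from $[-1,1]$ contribute a uniformly summable sequence. For the other roots, $|\kappa_j|^{-2}=|\operatorname{disc}P|\,|1-y_j^2|$. Up to a constant, this is at least $1$ near a simple interior root, $|P(\pm1)|$ near a simple root at $\pm1$, and $|\operatorname{disc}P|$ near a double interior root. At $E_0=\infty$ the same lower bounds hold with $P/E$ in place of $P$. By Eq. (S6), each of these functions vanishes to order at most two in $K$.

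A double root at an endpoint occurs only for $y=1$, $K_0=2\varphi_0$ and finite $E_0$. Otherwise $P(\pm1)=0$ requires $s=E(\pm C-c)$, and then $P'(\pm1)=E[\mp2+(c\pm C)C]\ne0$. At this double root, $P(1)$ and $\operatorname{disc}P$ both have simple zeros in $K$. Since $|P(1)|=|E(1-y_1)(1-y_2)|$, we obtain $\|\kappa\|_\infty\lesssim\max_j|1-y_j|^{1/2}/\delta$.

Thus $\|\kappa\|_\infty\lesssim1/\delta$ in all cases. Equations (S5) and (S8) give

$$\|\psi_K\|\lesssim|\chi_K|\,\|h\|_N+N\|\kappa\|_\infty\varrho_K,\qquad|\chi_KG|\lesssim N^{1/2}\|\kappa\|_\infty\varrho_K,\tag{S14}$$

where $\|h\|_N\lesssim N^{1/2}\|h\|_\infty$ is the $\ell^2$ norm on $|\Delta|<N$. In cases 2–4 below we show that

$$\|\psi_K\|\lesssim N(1+\|\kappa\|_\infty)\varrho_K,\tag{S15}$$

which implies Eq. (S12).

*Case 1: the base point lies in the gap.* Exponential decay gives $\|\psi_K\|\lesssim|\chi_K|+\varrho_K$ and $|\chi_KG|\lesssim\varrho_K$. By Sec. B, $|G|\gtrsim\delta^\nu$.

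*Case 2: there is a simple open root that is not a common root.* This includes $E_0=\infty$ with $K_0\neq0$, where the root is $y_+$. The root stays open nearby, with $|U(y_j)|\gtrsim1/(1+|E|)$. Equation (S9) gives $|\chi_K|\lesssim(1+|E|)N^{1/2}\varrho_K$. The relations $h=U\kappa$ and $Eh=V\kappa-\delta_{\Delta,0}$ give $\|h\|_\infty\lesssim(1+\|\kappa\|_\infty)/(1+|E|)$. Equation (S15) follows.

*Case 3: $E_0=\infty$ and $K_0=0$.* The discriminant is positive nearby, so both roots are open. Then $G=-1/E+i(|h_1|+|h_2|)$, and $\|h\|_\infty\le|G|$. Equation (S14) gives Eq. (S15).

In the remaining cases $E_0$ is finite and case 2 does not apply. Either $U/P$ has a pole in $[-1,1]$ at the base point (case 4), or the only root in $[-1,1]$ is a simple common root (cases 5 and 6).

*Case 4: $U/P$ has a pole at $\pm1$ or a double interior pole.* Here $E_0\ne0$. It suffices to show $\|h\|_\infty\lesssim|G|$ nearby. Put $\theta=\varphi-K/2$.

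Suppose first that a root is open at the nearby point. Both roots are then real. Open roots add $i|h_j|$ to $G=-1/E+h_1+h_2$, and at most one $h_j$ is real and nonzero. Hence $\max_j|h_j|\le|G|+1/|E|$. It remains to check that $\max_j|h_j|\to\infty$ at the base point. This follows from Eq. (S7) if $U\neq0$ at the pole. Otherwise we are at the double root $y=1$. Let $\rho\gtrsim|\theta|^{1/2}$ be the larger of the distances $|1-y_j|$. That root has $|U(y_j)|\asymp\rho$, $|P'(y_j)|\lesssim\rho$ and $|w_j|\asymp\rho^{1/2}$, so $|h_j|\gtrsim\rho^{-1/2}\to\infty$.

Suppose next that no root is open, so that $P$ has one sign on $[-1,1]$. By Fatou's lemma, $\int|U/P|\,dq\to\infty$ at the base point. Near a pole with $U\ne0$ the integrand has a fixed sign. If there are two such poles, they are $\pm1$, and the signs agree because $U(\pm1)\ge0$.

The only other possible singularity is $y=1$ with $K_0=2\varphi_0$, where $|P(1)|\asymp|\theta|$ and $y_-=\cos\theta$. If this root is simple, then $|y-y_-|\lesssim|y-y_1|$ and $U/P$ is bounded near it. If it is double, it is the only pole. In that event $U/P$ is bounded on $[y_-,1]$ and has a fixed sign just below $y_-$.

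In every instance the unbounded part of the integrand has one sign. Hence $|G|\gtrsim\int|U/P|\,dq\gtrsim\|h\|_\infty$.

*Case 5: $K_0=0$, with the second root outside $[-1,1]$ or absent.* The open root is $y_1=c+O(K^2)$, so $|U(y_1)|\asymp K^2$. At $q_1$ both $D_1$ and $D_2$ are $O(K)$, and therefore $|\hat S_K(q_1)|\lesssim|K|N^{1/2}\varrho_K$. Equation (S9) gives $|\chi_K|\lesssim N^{1/2}\varrho_K/|K|$. Also $\|\kappa\|_\infty\lesssim1$ and $\|h\|_N\lesssim1+N^{1/2}K^2$. Hence

$$\|\psi_K\|\lesssim(N+N^{1/2}/\delta)\varrho_K.$$

*Case 6: $K_0=2\varphi_0$, with the second root outside $[-1,1]$ or absent.* The root near $1$ has $w^2\equiv w_1^2=y_1^2-1$, which has a simple zero at $\theta=0$. Thus $K$ is an invertible analytic function of $w^2$, and $U(y_1)/w^2$ is analytic and nonzero. It follows that $\|\kappa\|_\infty\lesssim1/|w|$ and $\|h\|_N\lesssim1+N^{1/2}|w|$.

The term $h_1$ is $w$ times a nonvanishing analytic function of $w^2$, while $G-h_1$ is analytic in $w^2$. So $\partial_wG\neq0$, and either $|G|\gtrsim1$ or $|G|\gtrsim|w-w_*|$ for a single zero $w_*$. Considering $|w_*|\ge2|w|$ and $|w_*|<2|w|$ separately, we find

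$$|wG|\gtrsim\min\left(|w|^2,|w^2-w_*^2|\right)\gtrsim\delta,$$

where we include $2\varphi$ and $\operatorname{Re}K(w_*^2)$ in the set. Equation (S14) gives

$$\|\psi_K\|\lesssim(N^{1/2}+N|w|)\varrho_K/\delta.$$

This completes the proof of Eq. (S12).

Cases 5 and 6 already have the form (S13). So do cases 2 and 4 at the double root $y=1$, and whenever $\|\kappa\|_\infty\lesssim\delta^{-1/2}$. At finite $E_0$, this leaves only double zeros of $P(\pm1)$ or $\operatorname{disc}P$. By Eq. (S6), outside the gap these require $K_0=0$ with $E_0=\cot(\varphi_0/2)$ or $-\tan(\varphi_0/2)$, or $K_0=\pi$ with $E_0=\cot\varphi_0$. The energy $\omega_{\rm II}=\cot\varphi_0-\tan\varphi_0$ can equal only the second of these values, and does so when $c^2+c=1$. ∎

### D. Lower bounds on the decay rates

Let $\varphi$ range over a compact set. With $E=\infty$ included, the parameter space is compact, and finitely many neighborhoods from the lemma cover it. We discard intervals of total length $\pi/N$ around their exceptional points. By Eq. (S3), at least half the weight remains, and on the remaining set $\delta\gtrsim1/N$. Integrating the square of Eq. (S12) gives, uniformly in $E$,

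$$\|\psi\|^2\lesssim N^{2\nu-1}a^2+N^{2\nu}\|g\|^2.\tag{S16}$$

For $g=\beta=0$, Eq. (S2) gives $a=0$ and hence $\psi=0$. So $R$ exists for all real $E$. For $g=0$, Eq. (S2) gives $a\le3\|\beta\|$, so $T\lesssim N^{2\nu-1}$. With Eq. (10), this proves (a), where $\nu=4$, and the lower bound in (c), where $\nu=2$.

For the $N^{-5}$ bound in (b), take $g=0$ and assume that $\mu$ is not of the listed form. Every neighborhood except that of the magic point contributes $O(N^3a^2)$. We must show $\int|\chi_K|^2dK\lesssim N^5a^2$ near the magic point.

Throughout the gap, separating the rows of $B$ at the two ends turns Eq. (S8) into

$$\chi_KG=-(h*g_K)(0)+A_L(K)+e^{-iKN}A_R(K).\tag{S17}$$

The functions $A_{L,R}$ are linear in $(\psi,\beta)$. Because $\kappa$ decays exponentially, they are analytic and $O(a)$ in a complex disk around $K_0$ that does not depend on $N$.

Dividing them by $G/\Pi$, and then by $\Pi$ with remainder, gives

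$$\chi_{\pi+k}=\hat f(k)+O(a),\qquad\hat f(k)=\frac{r_L(k)+e^{-ikN}r_R(k)}{\Pi(k)},$$

where $r_{L,R}$ are cubic polynomials with coefficients $O(a)$. Both $\chi_K$ and the quotient terms are analytic, so $\hat f$ is entire. By the Paley–Wiener theorem, it is the Fourier transform of a function $f\in L^2[0,N]$. Multiplication by $\Pi$ shows that

$$f''''-b_1f''+b_0f=0\quad\text{on }(0,N),$$

and that $f,f',f'',f'''$ are $O(a)$ at both ends.

The quantity $2\operatorname{Re}(f'''\bar f')-|f''|^2-b_1|f'|^2+b_0|f|^2$ is constant, and hence $O(a^2)$. Integrating it, and separately integrating the differential equation against $\bar f$, gives

$$-3\|f''\|^2-b_1\|f'\|^2+b_0\|f\|^2=O(Na^2),\qquad\|f''\|^2+b_1\|f'\|^2+b_0\|f\|^2=O(a^2).$$

With $\|f'\|^2\le\|f\|\|f''\|+O(a^2)$, these imply

$$\|f''\|^2+|b_0|\|f\|^2\le|b_1|\|f\|\|f''\|+O(Na^2).$$

Equation (S11) gives $|b_1|\lesssim N^{-2}+|b_0|$, and $|b_0|$ is small in a small neighborhood. Absorbing terms on the left yields $|b_0|\|f\|^2\lesssim N^{-4}\|f\|^2+Na^2$.

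Suppose that $N^5a^2/\|f\|^2\to0$ along some sequence. Then $N^4b_0$ is bounded and $N^2b_1\to-\pi^2\mu$. The functions $N^{1/2}f(N\xi)/\|f\|$ have unit norm on $[0,1]$ and solve differential equations with bounded coefficients. A subsequence therefore converges, with its derivatives, to a nonzero solution of

$$u''''+\pi^2\mu u''+\lambda u=0,\qquad u=u'=u''=0\ \text{ at }\xi=0,1.$$

Let $\pm i k_1,\pm i k_2$ be the characteristic roots, so that $k_1^2+k_2^2=\pi^2\mu$.

If $k_1^2\ne k_2^2$, the conditions at $0$ give $u\propto\sin(k_1\xi)/k_1-\sin(k_2\xi)/k_2$. Then $u(1)=u''(1)=0$ forces $k_1$ and $k_2$ to be nonzero multiples of $\pi$, and $u'(1)=0$ forces equal parity. This contradicts the choice of $\mu$.

If $k_1^2=k_2^2$, then $u\propto\sin k_1\xi-k_1\xi\cos k_1\xi$ or $u\propto\xi^3$. Neither allows $u(1)=u'(1)=0$.

Hence $\|f\|^2\lesssim N^5a^2$. This gives $T\lesssim N^5$ and $\gamma_N\gtrsim N^{-5}$.

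### E. Driven states with small tails

Fix a real $E$ near $\omega_{\rm II}$. For complex $K$ near $\pi$, put $\Psi_K(m,n)=e^{iK(m+n)/2}h(m-n)$. This equals $D_1D_2$ applied to $e^{iK(m+n)/2}\kappa(m-n)$, which decays exponentially in each variable separately. Summation by parts gives

$$(H_1+H_2-E)\Psi_K=e^{iKm}\delta_{m,n}.$$

Assume that the zeros of $\Pi$ are $O(1/N)$. Let $f$ solve $\Pi(-i\partial_x)f=0$, with $\int_0^N|f|^2\asymp N$. Then

$$f(x)=\oint e^{ikx}\,dM(k),\qquad dM=\frac{r(k)}{\Pi(k)}\,dk,$$

where $r$ is a polynomial of lower degree than $\Pi$, and the contour is a circle of radius $O(1/N)$ enclosing the zeros. Rescaling $x$ by $N$ shows that $dM$ can be taken to have bounded total variation.

The function $\Psi=\oint\Psi_{\pi+k}\,dM$ vanishes on the diagonal, because $G/\Pi$ is analytic. Let $\psi$ be its restriction to $[1,N]^2$. Moving the omitted sites to the right-hand side gives Eq. (6), with

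$$\beta_+(n)=\frac i{\sqrt2}\sum_{m\le0}e^{-i\varphi m}\Psi(m,n),\qquad\beta_-(n)=\frac i{\sqrt2}\sum_{m>N}e^{i\varphi m}\Psi(m,n).$$

Thus $\beta_+=\oint W_+(k)\,dM$ and $\beta_-=\oint e^{ikN}W_-(k)\,dM$. The vectors $W_\pm$ are analytic and bounded in $\ell^2$ on a fixed disk, uniformly in $N$. Their Taylor expansion to second order proves the bound on $\beta$ in Eq. (7).

At $(\pi,\omega_{\rm II})$ we have $h(2)=-sc\ne0$. For $E\to\omega_{\rm II}$ it follows that $|\psi(n+2,n)|=sc\,|f(n+1)|+o(1)$, which gives $\|\psi\|^2\gtrsim N$.

We now use $T\ge\|\psi\|^2/\|\beta\|^2$ with three envelopes.

1. For fixed $\varphi\ne\pi/6$, take $E=\omega(\pi/N)$ and $f=\sin(\pi x/N)$. Then $T\gtrsim N^3$.

2. Assume Eq. (2) with any $\mu$. Let $\Lambda(p)$ be the lowest eigenvalue of $\partial_\xi^4+p\,\partial_\xi^2$ on $[0,1]$ with $u=u'=0$ at both ends. It is continuous in $p$. By Eq. (S11), varying $E-\omega_{\rm II}$ on the scale $N^{-4}$ moves $N^4b_0$ across any prescribed bounded interval, while $-N^2b_1=\pi^2\mu+o(1)$. So some $E$ satisfies $N^4b_0=-\Lambda(-N^2b_1)$. With the corresponding normalized eigenfunction $u$, the envelope $f(x)=u(x/N)$ gives $T\gtrsim N^5$.

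3. Assume Eq. (2) with $\mu=j^2+l^2$ as in the theorem. The equation $\omega(jk)=\omega(lk)$ reads $\alpha_2+\mu\alpha_4k^2+O(k^4)=0$. By Eq. (5) and the implicit function theorem, it has a solution $k=\pi/N+O(N^{-2})$. Take $E=\omega(jk)$ and the envelope (8). It has triple zeros at $0$ and at $\pi/k=N+O(1)$, and $|f'''|\lesssim N^{-3}$. Hence $\|\beta\|\lesssim N^{-3}$ and $T\gtrsim N^7$.

### F. Existence and shape of the long-lived eigenstates

Let $E$ be one of the energies chosen in Sec. E. By Eq. (9), $\|R\|\ge T/2$. We first show that $R/\|R\|$ is within $o(1)$ of a matrix of bounded rank.

Take $\beta=0$ in Eq. (S1). In each gap neighborhood, require $A_L$ and $A_R$ of Eq. (S17) to vanish at the complex zeros of $G$ in the disk, with multiplicity. These are a bounded number of linear conditions on $\psi$, and they define a subspace $\mathcal V$. On $\mathcal V$, the maximum principle gives $A_{L,R}/G=O(a)$, so that

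$$\|\psi_K\|\lesssim a+\delta^{-\nu}\|g_K\|$$

in these neighborhoods. We integrate as in Sec. D and use $a^2\le2\|g\|\|\psi\|$.

In the setting of (b), this gives $\|\psi\|^2\lesssim N^3a^2+N^8\|g\|^2$, and hence $\|\psi\|\lesssim N^4\|g\|$.

In the setting of (c), we use base points with $E_0=\omega_{\rm II}$ and Eq. (S13). The integral of $\zeta^2N^2/\delta^2$ is $o(N^3)$, because $\zeta$ is arbitrarily small near $K_0$ and $\delta$ is bounded below elsewhere. Thus $\|\psi\|^2\lesssim o(N^3)a^2+N^4\|g\|^2$, and $\|\psi\|\le o(N^3)\|g\|$.

In both settings, $R$ has norm $o(\|R\|)$ on $(H-E)\mathcal V$, a subspace of bounded codimension. Therefore

$$R/\|R\|=Q_N+o(1),\qquad\operatorname{rank}Q_N\le r,$$

with $r$ independent of $N$.

In a suitable orthonormal basis, $Q_N$ is a $2r\times2r$ block padded with zeros. Every subsequence has a further subsequence along which the blocks converge to a matrix $Q$ with $\|Q\|=1$ and $\operatorname{Im}Q\ge0$. This matrix is not nilpotent. If it were, $\operatorname{tr}Q=0$ would force $\operatorname{Im}Q=0$, and a Hermitian nilpotent matrix vanishes.

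So $Q$ has a nonzero eigenvalue. On a small circle around it, the resolvent of $Q\oplus0$ is bounded independently of the dimension. By continuity of the spectral projection, $R/\|R\|$ has an eigenvalue inside that circle for large $N$. The spectral radius of $R$ is consequently $\gtrsim\|R\|\ge T/2$, and $H$ has an eigenvalue within $O(1/T)$ of the real number $E$. With Sec. E, this proves the upper bounds in (b) and (c).

Finally, let $\psi$ be a normalized slowest eigenvector in (b), so that $\gamma\lesssim N^{-5}$. It obeys Eq. (S1) with $\beta=0$, $g=-i\gamma\psi/2$ and $a^2=\gamma$. Outside any fixed neighborhood of the magic point, the lemma applies with $\nu=2$. If we discard wave numbers of measure $\eta/N$, the weight outside that neighborhood is at most

$$\frac{\eta}{2\pi}+O_\eta(N^3\gamma+N^4\gamma^2).$$

Since $\eta$ is arbitrary, this weight tends to zero. Hence $E\to\omega_{\rm II}$ and $K$ concentrates at $\pi$. Inside the neighborhood, $\psi_K=\chi_Kh+O(\varrho_K)$ with $\int\varrho_K^2\,dK\to0$. At the magic point $z_{1,2}=\pm i/\sqrt2$, so $h$ vanishes for odd $\Delta$ and $|h(\Delta)|^2\propto2^{-\Delta}$ for even $\Delta>0$. This completes the proof of the theorem. ∎
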